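\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=.94in]{geometry}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{{\bf Greedy multi-way exchange \\ in large-scale barter markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We settle two conjectures of Anderson, Ashlagi, Gamarnik and Kanoria on dynamic barter markets, in which each agent accepts each other agent's item with probability $p$ and trades take place along cycles of at most $k$ agents.
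For every $k$, we show that the average waiting time under greedy exchange is asymptotic to $(\ln\frac{k}{k-1})^{1/(k-1)}\,p^{-k/(k-1)}$ as $p\to0$, however ties are broken.
For $k=3$, no online policy has a smaller constant.
For $k\ge4$, no online policy has a smaller order of magnitude, and the greedy constant exceeds the best possible one by less than $4.8\%$. This bound decays like $1/(2k^2)$; whether the gap is zero for $k\ge 4$ remains open.

The analysis views each newcomer as sampling a growing number of waiting agents. As in work of Dieker and Suk on scheduling, this separates the system into levels on different scales, and the size of the market decouples from its graph structure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Markets in which goods are swapped rather than sold depend on a coincidence of wants.
Kidney exchange is the best-known example: a patient with an incompatible donor waits until a cycle of such pairs is found in which each donor can give to the next patient.
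A platform that runs such a market faces two design questions. One is how many participants to allow in a single exchange, since long cycles are easier to find but harder to carry out. The other is whether to carry out an exchange as soon as it appears, or to wait for a thicker market with more options.

These questions are well understood for two-way swaps in a homogeneous market. A greedy platform then leaves no useful compatibilities among the waiting agents, so their number is a Markov chain.
With three or more agents per exchange, the leftover compatibilities matter. The state is a directed graph, and its law depends on every earlier decision of the platform.
In this paper we show that this dependence disappears when compatibility is rare, and we use this to compare greedy exchange with arbitrary policies.

\paragraph{Our model.}
We study the model of Anderson, Ashlagi, Gamarnik and Kanoria \cite{AAGK15,AAGK17}.
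One agent arrives per period, holding one item. Each agent accepts each other agent's item independently with probability $p$.
The platform may remove directed cycles of at most $k$ waiting agents, and agents do not leave otherwise.
The objective is the long-run average waiting time. We fix $k$ and let $p\to0$.

\paragraph{Related works.}
For $k=2$, Anderson {\em et al.}~\cite{AAGK15,AAGK17} prove that greedy exchange has waiting time $(\ln 2+o(1))p^{-2}$ and is asymptotically optimal.
For $k=3$, they prove an $O(p^{-3/2})$ bound for greedy exchange, and an $\Omega(p^{-3/2})$ bound for a restricted class of policies which they call monotone.
A heuristic that treats the waiting agents as a fresh random graph leads them to conjecture that the greedy constant for $k=3$ is $\sqrt{\ln(3/2)}$, and that no policy, monotone or not, improves on it.
For general $k$, they conjecture that greedy exchange has waiting time of order $p^{-k/(k-1)}$ and that this order is optimal.
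We know of no later progress on either conjecture.
Other work on markets with random compatibility treats two-way swaps with departures or heterogeneous agents \cite{ALO20,ABJM19,ANS23}, or unbounded chains \cite{ABJM19,BM20}.
Multi-way matches have been analyzed when compatibility is determined by finitely many types \cite{Gupta24,KAG24,Unver10}, in which case the state is a vector of queue lengths.

A similar scaling arises in scheduling. Dieker and Suk \cite{DS13} consider a server that samples $d$ buffers and serves the longest one. Their idea is to let $d$ grow with the system. Successive queue levels then live on scales that differ by factors of $d$ and can be analyzed by induction. After a change of time scale, the leading level obeys the autonomous equation $u'=e^{-u}-1+\lambda$. They do not consider exchange markets.

\paragraph{Our contributions.}
We prove both conjectures.
With $d=p^{-1/(k-1)}$, a market of size $d^k$ offers each newcomer a sample of about $d$ agents, and about $d^j$ agents are $j$ steps away.
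Induction over these scales gives an autonomous equation for the market size, which for $k=2$ is the equation of \cite{DS13} with $\lambda=1/2$, run at double speed.
One difference with \cite{DS13} is important. There each sample is fresh, whereas here all arcs but those of the newcomer have already been inspected by the policy. We therefore prove the decoupling simultaneously for all sets of agents that a policy could have retained.

The decoupling alone does not yield optimality. For $k\ge3$, the chance that a newcomer closes a cycle is not concave in the market size, so a policy might profit from letting the market swell and then clearing it.
We rule this out for $k=3$ by maintaining a set of agents that meets every available cycle.
For larger $k$ we bound the possible profit by counting random subfamilies of the exchanges made by the policy.
Sharpening a first-moment bound through the many solutions generated by a single one is an old device, see for instance \cite{McKay87}; here it is applied to sets chosen by an online policy.
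From \cite{AAGK17} we also borrow two ideas: a fixed fraction of newcomers must close a cycle under any stable policy, and drift can be obtained by separating old agents from new ones.

\paragraph{Outline of this paper.}
Section~\ref{sec:model} defines the model. The limit theorems are stated in Section~\ref{sec:results}, and Section~\ref{sec:approx} discusses the resulting approximations. All proofs are in Section~\ref{sec:proofs}. Appendix~\ref{sec:appendix} records the standard tools that we use.

\section{Model and notation}
\label{sec:model}

Agent $i$ arrives in period $i=1,2,\dots$. For each ordered pair of distinct agents, the arc $i\to j$ is present with probability $p$, independently of all other arcs.
Fix $k\ge2$. A \emph{cycle} always means a directed cycle with at least $2$ and at most $k$ agents. It is \emph{short} if it has fewer than $k$ agents.

Let $\cX_i$ be the \emph{pool} of agents waiting at the end of period $i$, with $\cX_0=\emptyset$.
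In period $i$, agent $i$ joins the pool and the policy removes a possibly empty family of disjoint cycles from it.
All policies are online: this family must be measurable with respect to the $\sigma$-field $\cF_i$ generated by the arcs among the first $i$ agents and an independent random seed. We impose no other restriction.
A policy is \emph{greedy} if it never leaves a cycle in the pool. It then removes exactly one cycle whenever the newcomer lies on one, and it may choose this cycle in any way.

The total time that agents have waited by the end of period $N$ is $\sum_{i\le N}|\cX_i|$. We thus measure the average waiting time by
\[
\underline W=\liminf_{N\to\infty}\frac1N\sum_{i=1}^N\E|\cX_i|,\qquad
\overline W=\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\E|\cX_i|.
\]
For the positive recurrent Markov and periodic policies of \cite{AAGK17}, both equal the steady-state mean waiting time by Little's law.

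Throughout, we write
\[
m=k-1,\qquad d=p^{-1/m},\qquad n=d^k=p^{-k/m},\qquad U_i=|\cX_i|/n,
\]
so that $np=d$ and $pd^m=1$. We also set
\[
f(u)=1-e^{-u^m},\qquad u_*=\Big(\ln\frac km\Big)^{1/m},\qquad \ell_*=k^{-1/m}.
\]
The function $f$ is increasing and Lipschitz on $\Rea_+$. Moreover, $f(u_*)=1/k$ and $\ell_*<u_*<1$.

\section{Limit theorems}
\label{sec:results}

We first describe greedy policies and then turn to arbitrary ones.
A newcomer who finds $un$ agents closes a cycle with probability close to $f(u)$, which suggests the following dynamics on the time scale $n$.

\begin{definition}\label{def:fluid}
A differentiable function $u:[0,\infty)\to\Rea_+$ is a \emph{greedy fluid path} if $u'(t)=1-kf(u(t))$ for all $t\ge 0$.
\end{definition}

The right-hand side is Lipschitz in $u$, positive below $u_*$ and negative above it. This gives the following.

\begin{proposition}
For each $u(0)\ge0$ there is exactly one greedy fluid path, and it converges to $u_*$.
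\end{proposition}

\begin{theorem}[Fluid limit]\label{thm:fluid}
Let $u$ be the greedy fluid path with $u(0)=0$. For each $T>0$ there is a constant $C=C(k,T)$ such that every greedy policy satisfies
\[
\E\sup_{0\le t\le T}\big|U_{\lfloor nt\rfloor}-u(t)\big|\le Cd^{-1/2}.
\]
\end{theorem}

Waiting times require the limits to be taken in the opposite order. This is the content of the next theorem.

\begin{theorem}[Long-run limit]\label{thm:greedy}
For every $k\ge2$ and $r\ge1$,
\[
\lim_{p\to0}\ \sup_{\text{greedy policies}}\ \limsup_{N\to\infty}\frac1N\sum_{i=1}^N\E|U_i-u_*|^r=0.
\]
In particular, $\underline W$ and $\overline W$ equal $(u_*+o(1))\,p^{-k/(k-1)}$, uniformly over greedy policies.
\end{theorem}

Together with Theorem~\ref{thm:greedy}, the following result proves the conjecture on three-way exchange.

\begin{theorem}[Three-way exchange]\label{thm:three}
Let $k=3$. As $p\to0$,
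\[
\inf_{\text{all policies}}\underline W=\Big(\sqrt{\ln(3/2)}+o(1)\Big)\,p^{-3/2}.
\]
\end{theorem}

Part (a) of our last theorem completes the proof of the conjecture for general $k$. Part (b) shows that greedy exchange has exactly the optimal constant if the cost is the $(k-1)$st moment of the pool size.

\begin{theorem}[Longer cycles]\label{thm:general}
Let $k\ge2$. As $p\to0$,
\begin{enumerate}
\item[(a)] $\displaystyle\inf_{\text{all policies}}\underline W\ \ge\ (\ell_*-o(1))\,p^{-k/(k-1)}$;
\item[(b)] $\displaystyle\inf_{\text{all policies}}\ \liminf_{N\to\infty}\frac1N\sum_{i=1}^N\E\,U_i^{m}=u_*^{m}+o(1)$.
\end{enumerate}
\end{theorem}

The proof of (a) credits a newcomer who closes several cycles for each of them, although only one can be used. We believe that this accounts for the gap between $\ell_*$ and $u_*$, but we have not been able to remove it.

\begin{conjecture}
Theorem~\ref{thm:general}(a) holds with $u_*$ in place of $\ell_*$ for all $k\ge4$.
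\end{conjecture}

\section{Approximation and accuracy}
\label{sec:approx}

This section evaluates the constants in the limit theorems. The numbers come from the formulas above; we report no simulations.

\subsection{Waiting-time approximation}

Theorem~\ref{thm:greedy} suggests approximating the greedy waiting time by $u_*\,p^{-k/(k-1)}$. By Theorem~\ref{thm:general}(a), the limiting ratio of this quantity to the optimal waiting time is at most
\[
\frac{u_*}{\ell_*}=\Big(k\ln\frac{k}{k-1}\Big)^{1/(k-1)}=1+\frac1{2k^2}+O(k^{-3}),
\]
which decreases in $k$. The table lists our best bounds; the case $k=2$ is due to \cite{AAGK17}.
\begin{center}
\begin{tabular}{l|cccccc}
$k$ & 2 & 3 & 4 & 5 & 6 & 10\\ \hline
greedy constant & 0.693 & 0.637 & 0.660 & 0.687 & 0.711 & 0.779\\
lower bound for all policies & 0.693 & 0.637 & 0.630 & 0.669 & 0.699 & 0.774\\
ratio & 1 & 1 & 1.048 & 1.028 & 1.018 & 1.006
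\end{tabular}
\end{center}
Our error terms are governed by $d=p^{-1/(k-1)}$, so larger $k$ calls for smaller $p$.

\subsection{Performance vs.\ cycle length}

The two design questions of the introduction have answers of different magnitudes.
Raising the cap from $k$ to $k+1$ divides the waiting time by a factor of order $p^{-1/(k(k-1))}$.
Replacing greedy exchange by any other policy, including batching, changes nothing to first order for $k\le 3$, and saves at most a few percent for $k\ge4$.

\section{Proofs of the limit theorems}
\label{sec:proofs}

\subsection*{Starting point for the proofs}

Suppose that the pool had $un$ agents and fresh random arcs. It would contain about $(un)^mp^{m-1}$ paths on $m$ agents, and the newcomer would close each with probability $p^2$. The number of $k$-cycles through the newcomer would thus be roughly Poisson with mean $u^m$. This is the heuristic of \cite{AAGK17}.

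The pool is not fresh, because the policy has selected it. However, the last $Mn$ arrivals have only $2^{Mn}$ subsets, while they span order $nd$ arcs. As $d\to\infty$, no selection can alter the relevant counts. Section~\ref{sec:decoupling} makes this precise. Section~\ref{sec:greedy} treats greedy policies, where we must also control agents older than $Mn$ periods. Sections~\ref{sec:drift}--\ref{sec:general} treat arbitrary policies.

We take $p$ small throughout. Constants $C$ and those implicit in $O(\cdot)$ may depend on $k$ and on quantities declared fixed, but not on $p$, the time horizon, or the policy.

\subsection{Decoupling}
\label{sec:decoupling}

Fix $M\ge1$. Let $G$ be a random digraph with arc probability $p$ on a set $V$ with $|V|\le Mn$, and join an additional vertex $v$ to $V$ by independent arcs in the same way.
For a tuple $\bS=(S_1,\dots,S_m)$ of subsets of $V$, let $J(\bS)$ be the number of $k$-cycles $v\to x_1\to\dots\to x_m\to v$ with $x_j\in S_j$, and put $\lambda(\bS)=\prod_j(|S_j|/n)$. We write $J(S)$ and $\lambda(S)$ when all the sets equal $S$.

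\begin{lemma}\label{lem:decoupling}
We have $\E J(V)^2\le C$. Furthermore, there is a $G$-measurable $\Delta\ge0$ with $\E\Delta\le Cd^{-1/2}$ such that the following hold simultaneously for all $\bS$ and $\bS'$ with $S_j'\subseteq S_j$.
\begin{enumerate}
\item[(a)] $|\E[J(\bS)\mid G]-\lambda(\bS)|\le\Delta$.
\item[(b)] Given $G$, the pair $(J(\bS'),J(\bS)-J(\bS'))$ is within total variation distance $\Delta$ of a pair of independent Poisson variables with means $\lambda(\bS')$ and $\lambda(\bS)-\lambda(\bS')$.
\item[(c)] Given $G$, the probability that $v$ lies on a short cycle is at most $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a suitable $\Delta$ for each part and add them.

(a) Let $e(S,T)$ be the number of arcs from $S$ to $T$. Consider the event that all out-degrees are at most $2Md$ and
\begin{equation}\label{eq:discrepancy}
\big|e(S,T)-p|S||T|\big|\le C_1n\sqrt d\qquad\text{for all }S,T\subseteq V.
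\end{equation}
The variable $e(S,T)$ is binomial, with mean at most $M^2nd$ and within $Md$ of $p|S||T|$. For a large constant $C_1$, Lemma~\ref{lem:bernstein} shows that \eqref{eq:discrepancy} fails for a given pair with probability at most $2e^{-3Mn}$. There are at most $4^{Mn}$ pairs. The same lemma applies to the degrees, so the event fails with probability at most $Cne^{-d/3}$. The error in (a) is always bounded by a fixed power of $d$ times a constant, so it suffices to bound it by $Cd^{-1/2}$ on this event.

Let $w_j(x)$ be $d^{-(j-1)}$ times the number of walks $x_1\to\dots\to x_j=x$ with $x_l\in S_l$ for $l\le j$, and let $c_j=\prod_{l<j}(|S_l|/n)$. We show by induction on the level $j$ that
\begin{equation}\label{eq:levels}
\sum_{x\in V}\big|w_j(x)-c_j1_{S_j}(x)\big|\le Cnd^{-1/2}.
\end{equation}
The sum vanishes for $j=1$. For $y\in S_{j+1}$, we have
\[
w_{j+1}(y)-c_{j+1}=\frac1d\sum_{x:\,x\to y}\big(w_j(x)-c_j1_{S_j}(x)\big)+\frac{c_j}d\big(e(S_j,\{y\})-p|S_j|\big).
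\]
Take absolute values and sum over $y$. The first term contributes at most $2M$ times the left side of \eqref{eq:levels}. For the second, apply \eqref{eq:discrepancy} separately to the vertices $y$ where it is positive and where it is negative. This gives at most $2c_jC_1nd^{-1/2}$ and completes the induction.

Taking $j=m$, the number of walks is $nd^{m-1}(\lambda(\bS)+O(d^{-1/2}))$. At most $m^2Mn(2Md)^{m-2}$ of them repeat a vertex. Each of the others is closed by $v$ with probability $p^2$, and $p^2nd^{m-1}=1$. This proves (a).

(b) For a path $P$ on $m$ vertices of $G$, let $I_P$ indicate that $v$ closes it. Call two paths neighbors if they have the same first vertex or the same last vertex. Given $G$, Lemma~\ref{lem:chenstein} applies to the family $(I_P)$, and $b_1\le p^2\E[J(V)\mid G]+b_2$.

Now $\E b_2$ is the expected number of ordered pairs of distinct $k$-cycles through $v$ that share an arc at $v$. The expected number of choices for the first cycle is at most $M^m$. If the second has $a$ vertices outside the first, then it has at least $a+1$ arcs outside the first. Indeed, for $a=0$ the cycles are distinct. For $a\ge1$, a new arc leaves each new vertex, and one more enters a new vertex from the first cycle. Such pairs therefore contribute at most $Cn^ap^{a+1}=Cd^{a-m}$. A shared arc forces $a\le m-1$, so $\E(b_1+b_2)\le C/d$. Allowing all $a\le m$ gives $\E J(V)^2\le C$.

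By Lemma~\ref{lem:chenstein}, the pair in (b) is within $4(b_1+b_2)$ of independent Poisson variables with the same conditional means. Changing a Poisson mean by $\delta$ changes its law by at most $\delta$ in total variation, so (b) follows from (a).

(c) The expected number of short cycles through $v$ is at most $\sum_{a=1}^{m-1}(Mn)^ap^{a+1}\le C/d$.
\end{proof}

Put $L=\lfloor Mn\rfloor$. Unless stated otherwise, we apply the lemma in period $i$ with $v=i$ and $V$ the set of agents among $i-L,\dots,i-1$, and we write $\Delta_i$ for the error. The arcs of agent $i$ are independent of $\cF_{i-1}$. Since the lemma holds for all sets at once, it applies conditionally on $\cF_{i-1}$ to all $\cF_{i-1}$-measurable subsets of $V$. For such a set $S$, parts (b) and (c) give
\begin{equation}\label{eq:closing}
\big|\Prob(i\text{ lies on a cycle in }S\cup\{i\}\mid\cF_{i-1})-f(|S|/n)\big|\le2\Delta_i.
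\end{equation}

\subsection{Greedy policies: fluid limit and upper bound}
\label{sec:greedy}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Take $M=\max(T,1)$, so that $\cX_{i-1}\subseteq V$ for $i\le Tn$. The pool gains one agent if the newcomer closes no cycle, and loses $m$ agents if a $k$-cycle is removed. By \eqref{eq:closing} and Lemma~\ref{lem:decoupling}(c),
\[
n\,\E[U_i-U_{i-1}\mid\cF_{i-1}]=1-kf(U_{i-1})+O(\Delta_i).
\]
The increments of $U$ are at most $k/n$ in absolute value. By Doob's inequality, the martingale part of $U$ has expected maximal absolute value $O(n^{-1/2})$ over these periods. Hence
\[
\E\sup_{t\le T}\Big|U_{\lfloor nt\rfloor}-\int_0^t\big(1-kf(U_{\lfloor ns\rfloor})\big)\,\ud s\Big|\le Cd^{-1/2},
\]
and Gronwall's inequality finishes the proof.
\end{proof}

Over long horizons the pool may become large and its arcs atypical. The next lemma shows that a greedy policy recovers from any such state. The strategy is as follows:
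\begin{enumerate}
\item[1.] We use only cycles with at most one old agent, so that arcs among old agents play no role.
\item[2.] An old agent must be removed whenever such a cycle appears and no cycle of new agents does, regardless of how ties are broken.
\item[3.] We combine the numbers of old and new agents in one Lyapunov function.
\end{enumerate}

\begin{lemma}\label{lem:block}
For each $\varepsilon>0$ there are $M$ and $C$ such that, for every greedy policy and every period $i_0$,
\[
\Prob\big(U_{i_0+L}>\max(u_*+\varepsilon,\;U_{i_0}-1)\,\big|\,\cF_{i_0}\big)\le Cd^{-1/2}.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_{i_0}$ and renumber the periods so that $i_0=0$. Call the agents in the pool at that time old and later agents new. Let $nO_i$ and $nY_i$ be the numbers of old and new agents in $\cX_i$.

Fix a set $V_0$ of $\min(nO_0,\lceil(kM+1)n\rceil)$ old agents. At most $kL$ agents are removed in $L$ periods, so at least $n\min(O_i,1)$ agents of $V_0$ remain at each time $i\le L$.
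In period $i$, apply Lemma~\ref{lem:decoupling}, with a larger constant in place of $M$, to the union of $V_0$ and the earlier new agents, after replacing the arcs inside $V_0$ by an independent sample. This replacement does not affect cycles with at most one old agent. Averaging over it gives an $\cF_{i-1}$-measurable error $\Delta_i$, valid for such cycles, with mean at most $Cd^{-1/2}$.

Write $y=Y_{i-1}$ and $\omega=\min(O_{i-1},1)$. Given $\cF_{i-1}$, let $q$ be the probability that a cycle is removed in period $i$, and let $b$ be the probability that a cycle with an old agent is removed. By \eqref{eq:closing} for the new agents, $q-b\le f(y)+2\Delta_i$.
Next, apply Lemma~\ref{lem:decoupling}(b) with $S_2,\dots,S_m$ equal to the set of new agents in the pool, and with $S_1$ also containing what remains of $V_0$. This gives
\[
q\ge f(y)+g(y,\omega)-\Delta_i,\qquad\text{where}\quad g(y,\omega)=e^{-y^m}\big(1-e^{-\omega y^{m-1}}\big).
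\]
In particular $b\ge g(y,\omega)-3\Delta_i$.
The number of new agents rises by $1$ with probability $1-q$, and otherwise falls by between $0$ and $m$. The fall is less than $m$ with probability at most $b+\Delta_i$. Combining these facts,
\begin{equation}\label{eq:newdrift}
\big|n\,\E[Y_i-Y_{i-1}\mid\cF_{i-1}]-(1-kf(y))\big|\le kb+C\Delta_i.
\end{equation}

Let $\varphi(y)=\int_{u_*}^y\varphi'$, where $\varphi'$ is continuous, equals $(y-u_*)/(2k(2-u_*))$ on $[0,2]$, is linear on $[2,3]$, and equals $1$ on $[3,\infty)$. Put $\Gamma_i=O_i+\varphi(Y_i)$. Then $|\Gamma_i-U_i|\le C_0$, with $C_0$ depending only on $k$. We claim that
\begin{equation}\label{eq:lyapunov}
n\,\E[\Gamma_i-\Gamma_{i-1}\mid\cF_{i-1}]\le-D(y,\omega)+C(\Delta_i+1/n),
\end{equation}
where
\[
D(y,\omega)=\begin{cases}\varphi'(y)(kf(y)-1)+g(y,\omega)/2&\text{if }y\le2,\\ 1/20&\text{if }y>2.\end{cases}
\]
As $\varphi'$ is Lipschitz, we may linearize $\varphi$ at a cost of $O(1/n)$.
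If $y\le2$, then $|\varphi'(y)|\le1/(2k)$ and the old agents contribute at most $-b$, so \eqref{eq:lyapunov} follows from \eqref{eq:newdrift}.
If $y>2$, then $1/(2k)\le\varphi'(y)\le1$. A period without a cycle contributes at most $1$. A period with a cycle contributes at most $-m/(2k)\le-1/4$, unless the cycle is short and has only new agents. Since $1-q\le e^{-2}+\Delta_i$ and $e^{-2}-(1-e^{-2})/4<-1/20$, the claim holds here too.

On $[0,2]\times[0,1]$, the function $D$ is continuous and nonnegative, and it vanishes only at $(u_*,0)$. Choose $\varepsilon'\in(0,1)$ such that $\Gamma_i\le2\varepsilon'$ implies $U_i\le u_*+\varepsilon$. By compactness there is a $c>0$, independent of $M$, such that $D\ge c$ whenever $\Gamma\ge\varepsilon'$.
By \eqref{eq:lyapunov} and the inequalities of Doob and Markov, with probability at least $1-Cd^{-1/2}$ we have
\[
\Gamma_L\le\Gamma_j-\frac1n\sum_{i=j}^{L-1}D\big(Y_i,\min(O_i,1)\big)+\varepsilon'\qquad\text{for all }0\le j<L.
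\]
On this event, if $\Gamma_j<\varepsilon'$ for some $j<L$, then $U_L\le u_*+\varepsilon$. Otherwise $U_L\le U_0+2C_0-cL/n+1$, which is at most $U_0-1$ when $M$ is large enough.
\end{proof}

\begin{proposition}\label{prop:upper}
For each $r\ge1$, we have $\limsup_{i\to\infty}\E[((U_i-u_*)^+)^r]\to0$ as $p\to0$, uniformly over greedy policies.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Take $M$ from Lemma~\ref{lem:block} and let $\delta=Cd^{-1/2}$ be the bound given there. For $0\le i_0<L$, put $\xi_j=(U_{i_0+jL}-u_*-\varepsilon)^+$. We always have $\xi_{j+1}\le\xi_j+M$, and $\xi_{j+1}\le(\xi_j-1)^+$ with conditional probability at least $1-\delta$. Thus $\mu_j=\E[e^{\xi_j}-1]$ satisfies
\[
\mu_{j+1}\le e^{-1}\mu_j+\delta e^M(\mu_j+1).
\]
For small $p$ this gives $\limsup_j\mu_j\le2\delta e^M$. Let $p\to0$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Arbitrary policies: a drift inequality}
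\label{sec:drift}

For a horizon $N$, write $\avg{\xi}=N^{-1}\sum_{i=1}^N\E\xi_i$. Call a sequence of values of $p$, policies and horizons \emph{admissible} if $p\to0$, $N/n\to\infty$, and $\avg U\le K$ for some constant $K$.
If one of our lower bounds failed, it would fail along an admissible sequence. From now on we fix such a sequence, and all limits are taken along it. Shifting the time index by one changes the averages below by $o(1)$, and we do so without comment.

Fix $M\ge1$. Call agent $j$ \emph{late} if $j+L\le N$ and $j\in\cX_{j+L}$. A late agent belongs to more than $Mn$ of the pools $\cX_1,\dots,\cX_N$, so
\begin{equation}\label{eq:late}
\E[\text{number of late agents}]\le KN/M.
\end{equation}

For the analysis, we split the pool into two sets $\cA_i$ and $\cT_i$, which are updated in period $i$ as follows.
\begin{enumerate}
\item[1.] Agent $i$ joins $\cT$ if it lies on a cycle in $\cA_{i-1}\cup\{i\}$, and joins $\cA$ otherwise.
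\item[2.] The agents removed by the policy are deleted.
\item[3.] If agent $i-L$ is still in $\cA$, it is moved to $\cT$.
\end{enumerate}
By construction $\cA$ never contains a cycle, so every cycle in the pool meets $\cT$. Put $a_i=|\cA_i|/n$ and $\tau_i=|\cT_i|/n$, so that $U_i=a_i+\tau_i$.

\begin{proposition}\label{prop:drift}
For every bounded Lipschitz function $\psi:\Rea\to\Rea_+$,
\[
\limsup\ \avg{\psi(a-m\tau)\,(1-kf(a))}\le k\|\psi\|_\infty K/M.
\]
\end{proposition}

\begin{proof}
Let $y_i=a_i-m\tau_i$ and $\Psi(y)=\int_0^y\psi$. We follow $n\Psi(y)$ through the three steps.
Step 1 changes $ny$ by $1$ or by $-m$. By \eqref{eq:closing}, the latter has conditional probability at most $f(a_{i-1})+2\Delta_i$. The conditional expected change of $n\Psi(y)$ is therefore at least
\[
\psi(y_{i-1})(1-kf(a_{i-1}))-C(\Delta_i+1/n).
\]
In Step 2, each cycle takes at least one agent from $\cT$ and at most $m$ from $\cA$, so $\Psi(y)$ does not decrease.
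Step 3 concerns only late agents, and it lowers $n\Psi(y)$ by at most $k\|\psi\|_\infty$ for each of them.
Now sum over $i\le N$, and use \eqref{eq:late} and $n\Psi(y_N)\le\|\psi\|_\infty L=o(N)$.
\end{proof}

Taking $\psi=1$, using $a_i\le U_i$, and letting $M\to\infty$, we obtain
\begin{equation}\label{eq:balance}
\liminf\avg{f(U)}\ge1/k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Suppose the theorem fails. By Proposition~\ref{prop:upper}, there is an admissible sequence of greedy policies along which $\avg{((U-u_*)^+)^r}\to0$ while $\avg{|U-u_*|^r}$ stays bounded away from $0$.
By \eqref{eq:balance} and the Lipschitz continuity of $f$,
\[
\avg{(f(u_*)-f(U))^+}=1/k-\avg{f(U)}+\avg{(f(U)-f(u_*))^+}\le o(1).
\]
Since $f$ is strictly increasing and $(u_*-U)^+$ is bounded, it follows that $\avg{((u_*-U)^+)^r}\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
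Jensen's inequality gives $\avg{f(U)}\le1-\exp(-\avg{U^m})$, so \eqref{eq:balance} implies $\liminf\avg{U^m}\ge u_*^m$. Theorem~\ref{thm:greedy} with $r=m$ gives the matching upper bound.
\end{proof}

\subsection{Lower bound: three-way exchange}
\label{sec:three}

Let $k=3$. We now choose $\psi$ so that the cost of holding the agents of $\cT$ outweighs the convexity of $f$.

\begin{lemma}\label{lem:psi}
There is a bounded Lipschitz function $\psi:\Rea\to\Rea_+$ such that
\[
a+\tau+\psi(a-2\tau)\,(1-3f(a))\ge u_*\qquad\text{for all }a,\tau\ge0.
\]
\end{lemma}

\begin{proof}
For $y\in[0,1]$, let $\sigma(y)=(f(y)-f(u_*))/(y-u_*)$, with $\sigma(u_*)=f'(u_*)$. Extend $\sigma$ by $\sigma(0)$ to the left and by $\sigma(1)$ to the right.

The derivative $f'(u)=2ue^{-u^2}$ increases up to $1/\sqrt2$ and then decreases, and its maximum is $\sqrt{2/e}<0.86$. Since $0.63<u_*<0.64$, the function $f$ is convex on $[0,u_*]$, so $\sigma$ is nondecreasing there. We have
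\[
\sigma(0)=\frac1{3u_*}>0.52,\qquad\sigma(0.1)\ge\frac{1/3-0.01}{0.54}>0.58.
\]
On $[u_*,1]$, we have $\sigma\ge\min(f'(u_*),f'(1))=f'(1)=2/e$. Hence $\psi=1/(3\sigma)$ is bounded and Lipschitz. With $y=a-2\tau$, the inequality to be proved reads
\begin{equation}\label{eq:secant}
f(a)\le\tfrac13+\sigma(y)(a+\tau-u_*).
\end{equation}

First let $0\le y\le1$. Since $a+\tau-y=\frac32(a-y)$, \eqref{eq:secant} is equivalent to
\[
f(a)-f(y)\le\tfrac32\,\sigma(y)(a-y).
\]
If $y\ge0.1$, this holds because $\frac32\sigma(y)>0.87>\max f'$.
If $y<0.1$, put $h=a-y$ and $w=h(h+0.2)\ge a^2-y^2$. Then
\[
f(a)-f(y)\le1-e^{-w}\le\frac{2w}{2+w}\le0.78\,h\le\tfrac32\,\sigma(y)\,h.
\]
The third inequality amounts to $0.78h^2-1.844h+1.16\ge0$, and this quadratic has negative discriminant.

If $y<0$, then $\tau>a/2$, and \eqref{eq:secant} follows from the case $y=0$ with the same $a$.
If $y>1$, then $a>1$ and
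\[
f(a)\le f(1)+f'(1)(a-1)\le f(1)+\sigma(1)(a-1)=\tfrac13+\sigma(1)(a-u_*),
\]
which implies \eqref{eq:secant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemma~\ref{lem:psi} and Proposition~\ref{prop:drift} give $\liminf\avg U\ge u_*-3\|\psi\|_\infty K/M$. Letting $M\to\infty$ proves the lower bound. The upper bound is contained in Theorem~\ref{thm:greedy}.
\end{proof}

\subsection{Lower bound: longer cycles}
\label{sec:general}

The set $\cT$ accounts for only one agent per postponed cycle. For larger $k$ we use the fact that later exchanges must avoid all $k$ of its agents. The difficulty is that we know only in hindsight which cycles the policy will use. We proceed in three steps:
\begin{enumerate}
\item[1.] We attach a reward to each exchange, and show that a small pool forces a large total reward (Lemma~\ref{lem:reward}).
\item[2.] We choose the probabilities with which exchanges are to be marked (Lemma~\ref{lem:eta}).
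\item[3.] We bound the total reward from above by counting markings (Proposition~\ref{prop:count}).
\end{enumerate}

Fix $M\ge1$ and define
\[
S_i=\cX_{i-1}\cap\{i-L,\dots,i-1\},\qquad\gamma=\frac m{\ell_*n},\qquad x_i=\gamma|S_i|-m.
\]
The inequality $s\le e^{s-1}$, applied to $s=|S|/(\ell_*n)$, shows that every set $S$ satisfies
\begin{equation}\label{eq:tangent}
k\lambda(S)\le e^{\gamma|S|-m}.
\end{equation}

Call a cycle \emph{regular} if it is removed by period $N$, has length $k$, and has no late member. Its \emph{closer} is the member who arrived last. Let $\chi_i$ indicate that $i$ is the closer of a regular cycle; the other members then lie in $S_i$.
A regular cycle is \emph{pending} in period $i$ if its closer arrived before period $i$ and it is removed in period $i$ or later; all its members then lie in $S_i$. Put
\[
z_i=\gamma k\times(\text{number of cycles pending in period }i).
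\]
Both $x_i$ and $z_i$ are bounded by constants depending on $k$ and $M$. Note that $x_i$ is $\cF_{i-1}$-measurable, while $z_i$ and $\chi_i$ depend on the future.

\begin{lemma}\label{lem:reward}
We have $\avg{k\chi(1+z-x)}\ge1+\avg z-\avg x-k(k+1)K/M-o(1)$.
\end{lemma}

\begin{proof}
An agent among $1,\dots,N$ who is in no regular cycle is of one of three kinds. It may be removed in a cycle with a late member. It may be removed in a short cycle without late members; by Lemma~\ref{lem:decoupling}(c), the expected number of such cycles is $o(N)$. Or it lies in $\cX_N$, and is then late or among the last $L$ arrivals. With \eqref{eq:late}, we conclude that
\[
\avg{k\chi}\ge1-(k+1)K/M-o(1).
\]

Let $R_i$ be the number of agents of $S_i$ that are in no pending cycle. Then $R_1=0$ and $0\le R_{i+1}\le R_i+1-k\chi_i$. Hence $R_{i+1}^2\le R_i^2+2R_i(1-k\chi_i)+k^2$, and summing over $i$ gives $\avg{k\chi R}\le\avg R+k^2/2$.
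Since $\gamma R_i=m+x_i-z_i$, we obtain
\[
\avg{k\chi(1+z-x)}=k\avg{k\chi}-\gamma\avg{k\chi R}\ge k\avg{k\chi}-m-\avg x+\avg z-o(1),
\]
which proves the lemma.
\end{proof}

Let $H(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$, with $H(1)=0$.

\begin{lemma}\label{lem:eta}
There is a nondecreasing function $\eta:\Rea_+\to[1-1/e,1]$ with the following property. Let $I(z)=\int_0^z\eta$, and define $\beta=\beta(x,z)>0$ by
\begin{equation}\label{eq:beta}
H(\eta(z))+\eta(z)\big(\ln(e^\beta-1)+I(z)\big)=1+z-x.
\end{equation}
Then $\beta(x,z)\,e^x\le1+z$ for all $x\in\Rea$ and $z\ge0$.
\end{lemma}

\begin{proof}
For $0<\theta\le1$, put
\[
\eta_\theta=\frac{1-e^{-\theta}}\theta,\qquad\kappa_\theta=1+\ln\theta-\eta_\theta\ln(e^\theta-1)-H(\eta_\theta),
\]
and put $\eta_0=\kappa_0=1$. Direct substitution shows that $\kappa_1=0$. For every $\beta>0$, we have
\begin{equation}\label{eq:kappa}
1+\ln\beta\le\kappa_\theta+H(\eta_\theta)+\eta_\theta\ln(e^\beta-1).
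\end{equation}
For $\theta=0$ this says $\beta\le e^\beta-1$. For $\theta>0$, the derivative of $\ln\beta-\eta_\theta\ln(e^\beta-1)$ has the sign of $(1-e^{-\beta})/\beta-\eta_\theta$, so the maximum is at $\beta=\theta$, where \eqref{eq:kappa} is an equality.

Set $\eta(z)=\eta_\theta$, with $\theta$ chosen according to the table below. By \eqref{eq:beta} and \eqref{eq:kappa},
\[
\ln(\beta e^x)\le\Lambda(z):=\kappa_\theta+z-\eta_\theta I(z).
\]
On each interval $\Lambda$ is affine, and on the last it is constant. As $\ln(1+z)$ is concave and increasing, it suffices to check $\Lambda(z)\le\ln(1+z)$ at the endpoints. Both sides are exactly $0$ at $z=0$, and the remaining values, rounded to four decimals, are as follows.
\begin{center}
\begin{tabular}{c|cccc|cc|c}
interval & $\theta$ & $\eta_\theta$ & $\kappa_\theta$ & $I$(left) & $\Lambda$(left) & $\Lambda$(right) & $\ln(1+\text{left})$\\ \hline
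$[0,\,0.4)$ & $1$ & 0.6321 & 0 & 0 & 0 & 0.2402 & 0\\
$[0.4,\,1.3)$ & $1/2$ & 0.7869 & 0.1294 & 0.2528 & 0.3304 & 0.6731 & 0.3365\\
$[1.3,\,5)$ & $1/4$ & 0.8848 & 0.3701 & 0.9611 & 0.8198 & 1.6232 & 0.8329\\
$[5,\,\infty)$ & $0$ & 1 & 1 & 4.2348 & 1.7652 & 1.7652 & 1.7918
\end{tabular}
\end{center}
Each required inequality holds.
\end{proof}

\begin{proposition}\label{prop:count}
We have $\avg{k\chi(1+z-x)}\le1+\avg z+o(1)$.
\end{proposition}

\begin{proof}
\emph{Profiles.}
Fix $\varepsilon>0$ and cut $\{1,\dots,N\}$ into blocks of $\lfloor\varepsilon n\rfloor$ consecutive periods, the last possibly shorter. For $i$ in a given block, let $\zeta^*_i$ be the smallest multiple of $\varepsilon$ that is at least the maximum of $z$ on that block.
The sequence $z$ is nonnegative, starts at $0$, and increases by at most $\gamma k$ per period. Its total variation is thus at most $2\gamma kN$, and
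\begin{equation}\label{eq:profile}
\sum_{i\le N}(\zeta^*_i-z_i)\le\varepsilon N+\varepsilon n\cdot2\gamma kN=(1+2km/\ell_*)\,\varepsilon N.
\end{equation}
On each block $\zeta^*$ takes one of boundedly many values. It therefore lies in a deterministic set $\mathcal P$ of \emph{profiles} with $\ln|\mathcal P|=O(N/n)=o(N)$.

\emph{Counting markings.}
Fix a deterministic $\zeta\in\mathcal P$. Put $\beta_i=\beta(x_i,\zeta_i)$ and $\lambda_i=\lambda(S_i)$, and let $J_i=J(S_i)$ be the number of $k$-cycles that agent $i$ closes with $S_i$. The $\beta_i$ are $\cF_{i-1}$-measurable, and they lie between two positive constants.

A \emph{marking} of length $i$ is a sequence $(c_1,\dots,c_i)$ in which each $c_j$ is either empty or a $k$-cycle formed by agent $j$ and $m$ agents of $S_j$ that occur in no earlier entry. Let $h_j$ be $\gamma$ times the number of agents of $S_j$ that occur in $c_1,\dots,c_{j-1}$. Give the marking the weight
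\[
\prod_{j\le i}e^{-\beta_jJ_j}\prod_{j\le i:\,c_j\ne\emptyset}(e^{\beta_j}-1)\,e^{h_j},
\]
and let $Z_i(\zeta)$ be the total weight of all markings of length $i$, with $Z_0(\zeta)=1$.

Condition on $\cF_{i-1}$ and consider a marking of length $i-1$. Let $S'$ be the part of $S_i$ that it does not cover. Summing over its extensions multiplies its weight by
\[
e^{-\beta_iJ_i}\big(1+(e^{\beta_i}-1)\,e^{h_i}J(S')\big).
\]
This factor is bounded by a constant, because $J(S')\le J_i$. Put $\alpha=1-e^{-\beta_i}\le\beta_i$. By Lemma~\ref{lem:decoupling}(b), the conditional mean of the factor is at most
\[
e^{-\alpha\lambda_i}\big(1+\alpha\,e^{h_i}\lambda(S')\big)+C\Delta_i.
\]
By \eqref{eq:tangent}, both $e^{h_i}\lambda(S')$ and $\lambda_i$ are at most $e^{x_i}/k$. The last display is therefore at most $e^{\rho_i}$, where
\[
\rho_i=\beta_i(e^{x_i}/k-\lambda_i)+C\Delta_i.
\]
This bound is the same for all markings, so $Z_i(\zeta)\exp(-\sum_{j\le i}\rho_j)$ is a supermartingale. Its value $\Theta(\zeta)$ at time $N$ has mean at most $1$. By Jensen's inequality,
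\begin{equation}\label{eq:firstmoment}
\E\ln\Theta(\zeta^*)\le\ln\sum_{\zeta\in\mathcal P}\E\,\Theta(\zeta)\le\ln|\mathcal P|=o(N).
\end{equation}

\emph{Markings supplied by the policy.}
Now fix a realization and take $\zeta=\zeta^*$. Mark each regular cycle independently, with probability $\eta(\zeta^*_i)$ if its closer is $i$. The marked cycles form a marking of length $N$. Let $\bar h_i$ be the mean of $h_i$ over these marks.

Order the cycles pending in period $i$ by their closers. When the $r$th of them was closed, the preceding $r-1$ were pending, so it is marked with probability at least $\eta((r-1)\gamma k)$. Each marked one contributes $\gamma k$ to $h_i$. Since $\eta$ is nondecreasing and at most $1$,
\[
\bar h_i\ge I(z_i)-\gamma k\ge I(\zeta^*_i)-(\zeta^*_i-z_i)-\gamma k.
\]
The variable $h_i$ is independent of the mark of the cycle closed by $i$. Lemma~\ref{lem:gibbs} and \eqref{eq:beta} therefore give
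\begin{align*}
\ln Z_N(\zeta^*)&\ge\sum_{i\le N}\chi_i\Big[H(\eta(\zeta_i^*))+\eta(\zeta_i^*)\big(\ln(e^{\beta_i}-1)+\bar h_i\big)\Big]-\sum_{i\le N}\beta_iJ_i\\
&\ge\sum_{i\le N}\chi_i(1+z_i-x_i)-\gamma kN-\sum_{i\le N}\beta_iJ_i.
\end{align*}

\emph{Conclusion.}
Combine the last display with \eqref{eq:firstmoment}, and use $\beta_ie^{x_i}\le1+\zeta_i^*$ from Lemma~\ref{lem:eta}. This yields
\[
\avg{k\chi(1+z-x)}\le1+\avg{\zeta^*}+k\avg{\beta(x,\zeta^*)(J-\lambda)}+o(1).
\]
It remains to show that the last average vanishes. By Lemma~\ref{lem:decoupling}(a), we may replace $\lambda_i$ by $\E[J_i\mid\cF_{i-1}]$. For a given block and a given value $s$, the sum of $\beta(x_i,s)(J_i-\E[J_i\mid\cF_{i-1}])$ over the block is a sum of martingale differences. Its second moment is $O(n)$, since $\E J_i^2\le C$. The maximum of its absolute value over the boundedly many possible $s$ thus has mean $O(\sqrt n)$. There are $O(N/n)$ blocks, so the average is $o(1)$.
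Finally, apply \eqref{eq:profile} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Lemma~\ref{lem:reward} and Proposition~\ref{prop:count} give $\liminf\avg x\ge-k(k+1)K/M$. Since $x_i\le m(U_{i-1}/\ell_*-1)$, letting $M\to\infty$ shows that $\liminf\avg U\ge\ell_*$.
\end{proof}

\appendix
\section{Appendix}
\label{sec:appendix}

We state here three standard facts used in Section~\ref{sec:proofs}. The first is a form of Bernstein's inequality; see \cite[Theorem~2.1]{JLR00}.

\begin{lemma}\label{lem:bernstein}
If $B$ is binomial and $y>0$, then $\Prob(|B-\E B|\ge y)\le2\exp\big(-y^2/(2\E B+y)\big)$.
\end{lemma}

The second is the process version of the Chen--Stein bound \cite[Theorem~2]{AGG89}.

\begin{lemma}\label{lem:chenstein}
Let $(I_P)$ be a finite family of indicator variables. Suppose that each index $P$ has a set of neighbors $B_P\ni P$ such that $I_P$ is independent of $(I_Q)_{Q\notin B_P}$. Put
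\[
b_1=\sum_P\sum_{Q\in B_P}\E I_P\,\E I_Q,\qquad b_2=\sum_P\sum_{Q\in B_P\setminus\{P\}}\E[I_PI_Q].
\]
Then $(I_P)$ is within total variation distance $4(b_1+b_2)$ of a family of independent Poisson variables with the same means.
\end{lemma}

The third is Gibbs' variational inequality, which follows from the concavity of the logarithm.

\begin{lemma}\label{lem:gibbs}
For positive weights $(w_c)$ and a probability vector $(\pi_c)$ on the same finite set,
\[
\ln\sum_cw_c\ge-\sum_c\pi_c\ln\pi_c+\sum_c\pi_c\ln w_c.
\]
\end{lemma}

\end{document}
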